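\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\boxtimes$\medskip}

\title{Vertex-Sensitive Bounds on the Complexity of Halfspace Intersections with Low-Dimensional Bounded Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polyhedra of arbitrary dimension that are defined by $n$ halfspaces, have $N$ vertices, and have no bounded face of dimension greater than $d$. Eppstein and L\"offler proved that $N=O(n^d)$ and that there are $O(N^d)=O(n^{d^2})$ bounded faces. We show, with no general position assumption, that there are $O(N^{1/d}n^{d-1})$ bounded faces. For each fixed $d\ge2$ this is tight exactly in the range $n^{d(d-1)/(2d-1)}\le N\le n^d$. We determine, up to constant factors and for all $n$ and $N$, the maximum number of edges for every $d$ and the maximum number of bounded faces for $d=2$. For smaller $N$ we prove a sequence of stronger upper bounds, such as $O(n^{(1-1/e)(d+1)})$ when $N=O(n)$.
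\end{abstract}

\section{Introduction}

The upper bound theorem~\cite{McM} gives the largest possible number of faces of an intersection of $n$ halfspaces in $\mathbb R^D$, a number whose exponent grows with $D$. Often, though, only the \emph{bounded subcomplex}, consisting of the bounded faces, is of interest, and its dimension $d$ may be far below $D$. Eppstein and L\"offler~\cite{EL} showed that the size of this complex is polynomial for fixed $d$, however large $D$ may be. They first bounded the number $N$ of vertices by $O(n^d)$, and then bounded the number of faces in terms of $N$. The second step gives $O(N)$ for halfspaces in general position, but only $O(N^d)=O(n^{d^2})$ otherwise. As perturbing the halfspaces can raise $d$, they asked whether degenerate inputs can really be more complex than generic ones.

In this paper we study how the number of bounded faces depends on $n$ and $N$ together. Write $f_k$ for the number of bounded $k$-dimensional faces, so that $f_0=N$. Our results are the following.
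\begin{itemize}
\item For $1\le k\le d$,
\[
f_k\le\binom dk\frac{(n-D+d)^{d-1}}{(d-1)!}\,N^{1/d}.
\]
The total number of bounded faces is therefore $O(N^{1/d}n^{d-1})$. This is always $O(n^d)$, and it is $o(n^d)$ whenever $N$ is.
\item For $d\ge2$, this order of growth is attained when $n^{d(d-1)/(2d-1)}\le N\le n^d$, and for no other power $N=n^\nu$. For all $n$ and $N$, the maximum number of edges is $\Theta(\min\{n^d,N^{1/d}n^{d-1},N^2\})$. Thus, among polyhedra with the same bounds on the numbers of halfspaces and vertices, the degenerate ones can be asymptotically more complex than the generic ones whenever $N\to\infty$ and $N=o(n^d)$.
\item The face numbers of a $d$-dimensional bounded subcomplex satisfy
\begin{equation}\label{eq:chain}
f_0^{1/d}\Bigl(\frac{f_1}{f_0}\Bigr)^{1/(d-1)}\Bigl(\frac{f_2}{f_1}\Bigr)^{1/(d-2)}\cdots\Bigl(\frac{f_{d-1}}{f_{d-2}}\Bigr)\le2(n-D+d).
\end{equation}
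Inequalities of this type give better bounds when there are fewer vertices. For $N=n$, the exponent of the maximum number of bounded faces lies between $5\lfloor(d+1)/9\rfloor$ and $(1-1/e)(d+1)$. We do not determine the exact exponent in this case when $d\ge3$.
\end{itemize}

\section{Motivating Applications and Related Work}

Tight spans of metric spaces and tropical polytopes are bounded subcomplexes, and so are the duals of the interior faces of Delaunay subdivisions; see~\cite{EL} for these applications. Inputs of combinatorial origin are often far from general position. Suppose, for instance, that the Delaunay subdivision of $n$ points has $N$ cells, which need not be simplices, and that each face meeting the interior of the convex hull has codimension at most $d$. Then our bound shows that there are $O(N^{1/d}n^{d-1})$ such faces. A bound in terms of $N$ is also natural for algorithms, since those of~\cite{EL,HJP} start from the list of vertices. One algorithm of~\cite{EL} tests every pair of a bounded face and a vertex, and our results lower the bound on the number of these tests from $O(n^{d^2+d})$ to $O(N^{1+1/d}n^{d-1})$.

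Billera and Lee~\cite{BL} studied the face numbers of simple unbounded polyhedra, and Herrmann and Joswig~\cite{HJ} studied those of tight spans. In a simple polyhedron the number of bounded faces is at most $2^dN$~\cite{EL}, so the behavior examined here occurs only for degenerate inputs.

Our upper bounds use two established tools. The first is the theory of cellular resolutions of Bayer and Sturmfels~\cite{BaS}. We label faces by monomials in the way that Novik, Postnikov and Sturmfels~\cite{NPS} label the bounded cells of a hyperplane arrangement. The second is the decomposition of Betti tables into pure tables, proved by Eisenbud and Schreyer~\cite{ES} for Cohen--Macaulay modules and by Boij and S\"oderberg~\cite{BoS} in general. The strategy of estimating pure tables and then averaging has been used by R\"omer~\cite{Rom}, McCullough~\cite{McC} and Erman~\cite{Erm}, among others. We are not aware of an earlier appearance of the inequalities above, or of polyhedra that attain the first of them.

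\section{Definitions}\label{sec:defs}

A \emph{polyhedron} defined by $n$ halfspaces is a set
\[
P=\{x\in\mathbb R^D: s_a(x)\ge0\text{ for }a=1,\dots,n\},
\]
where the $s_a$ are affine functions. Redundant inequalities are allowed. We always assume that $P$ has a vertex, since otherwise it has no nonempty bounded face. An inequality is \emph{tight} on a set if $s_a$ vanishes on that set. At least $D-k$ inequalities are tight on each $k$-face. An \emph{edge} is a bounded $1$-face. We put $f_{-1}=1$, counting the empty face.

Throughout, $d\ge1$ is an upper bound on the dimensions of the bounded faces, and
\[
R=n-D+d.
\]
Let $\Phi_d(n,N)$ be the maximum number of bounded faces of such a polyhedron, of any dimension, with at most $n$ halfspaces and at most $N$ vertices. Constants in asymptotic notation depend only on $d$, and lower bounds are asserted for sufficiently large $n$ and $N$.

Our examples are easiest to describe homogeneously. A \emph{signed cone} $(K,\tau)$ consists of a polyhedral cone $K=\{x\in L:s_a(x)\ge0,\ a=1,\dots,h\}$ in a vector space $L$, containing no line, and a linear function $\tau$ that is positive somewhere on $K$. Its polyhedron is $K\cap\{\tau=1\}$, which is defined by at most $h$ halfspaces. Call a face $F$ of $K$ \emph{positive} if $\tau>0$ on $F\setminus\{0\}$. The recession cone of a nonempty section $F\cap\{\tau=1\}$ is $F\cap\{\tau=0\}$. Hence the bounded $k$-faces of the polyhedron correspond one-for-one to the positive $(k+1)$-faces of $K$. We refer to them as the bounded faces of the signed cone.

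This description also covers faces below a threshold. If a linear function $\ell$ attains a minimum on $P$, let $K$ be the homogenization of $P$, with new coordinate $x_0\ge0$, and let $\tau=Bx_0-\ell(x)$ for some $B>\min_P\ell$. The positive faces then correspond to the bounded faces of $P$ on which $\ell<B$. All our upper bounds apply to these complexes, with $n+1$ in place of $n$.

A signed cone is \emph{$c$-colored} if we are given points $X_1,\dots,X_c\in K$ with $\tau(X_i)=1$, and a color in $[c]=\{1,\dots,c\}$ for each inequality, such that an inequality of color $i$ is tight at every $X_{i'}$ with $i'\ne i$.

\section{Examples}\label{sec:examples}

We first construct a colored polyhedron whose bounded subcomplex resembles a grid, and then attach many pyramids to the grid at the cost of few halfspaces.

For positive integers $c$ and $m$, the \emph{staircase} $Q_{c,m}$ is the set of nonnegative vectors $(x_{i,p})_{i\in[c],\,p\in[m]}$ such that
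\[
\sum_i x_{i,p}=1+\sum_i5^{i}x_{i,p-1}+\sum_i5^{-i-1}x_{i,p+1}\qquad(p\in[m]),
\]
where $x_{i,0}=x_{i,m+1}=0$. Replacing the constant $1$ by $\tau$ makes this a signed cone with $cm$ inequalities. It is a Leontief substitution system~\cite{Vei}, and the next lemma identifies its bounded subcomplex with a complex of boxes in the sense of Nagel and Reiner~\cite{NR}.

\begin{lemma}\label{lem:stair}
The staircase $Q_{c,m}$ is $c$-colored, and its bounded subcomplex has dimension $c-1$. It has at most $(m+1)^{c-1}$ vertices, and at least $m^{c-1}/(c-1)!$ bounded $k$-faces for each $0\le k\le c-1$.
\end{lemma}

\begin{proof}
For $x\in Q_{c,m}$, put $u_p=\sum_ix_{i,p}\ge1$ and $\mu_{i,p}=x_{i,p}/u_p$. Then $\mu$ belongs to a product of $m$ simplices. The equations become $u=\mathbf 1+T(\mu)u$, where the only nonzero entries of $T(\mu)$ are
\[
T_{p+1,p}=\sum_i5^i\mu_{i,p},\qquad T_{p,p+1}=\sum_i5^{-i-1}\mu_{i,p+1}\qquad(1\le p<m).
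\]
A nonnegative solution $u$ is positive and satisfies $Tu<u$, so it forces the spectral radius of $T$ to be less than one. Conversely, if the spectral radius is less than one, then $u=\sum_{r\ge0}T^r\mathbf 1$ is the unique solution. Thus $x\mapsto\mu$ is a support-preserving homeomorphism from $Q_{c,m}$ onto the relatively open set $\Omega$ on which $T(\mu)$ has spectral radius less than one.

Every nonempty face is obtained by choosing nonempty sets $A_1,\dots,A_m\subseteq[c]$ and requiring $x_{i,p}=0$ for $i\notin A_p$. Its image is $\Omega\cap\Sigma_A$, where $\Sigma_A$ is the product of the simplices on the sets $A_p$. Since $\Sigma_A$ is compact and connected, the face is nonempty and bounded if and only if $\Sigma_A\subseteq\Omega$. We claim that this happens if and only if
\begin{equation}\label{eq:box}
\max A_p\le\min A_{p+1}\qquad(1\le p<m).
\end{equation}
The matrix $T$ is diagonally similar to the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{T_{p+1,p}T_{p,p+1}}$. If \eqref{eq:box} holds, these entries are at most $1/\sqrt5$ throughout $\Sigma_A$, so the spectral radius is at most $2/\sqrt5<1$. If \eqref{eq:box} fails, some entry is at least one at some point of $\Sigma_A$, and there the spectral radius is at least one. This proves the claim.

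The nonempty bounded faces therefore correspond to the tuples satisfying \eqref{eq:box}, and their dimensions are $\sum_p(|A_p|-1)\le c-1$. The vertices correspond to the nondecreasing sequences in $[c]^m$, of which there are at most $(m+1)^{c-1}$. To obtain a coloring, let $X_i$ be the vertex of the constant sequence $i$, and give the inequality $x_{i,p}\ge0$ color $i$.

Finally, take a nondecreasing sequence in $[c]^{m+k}$ that uses each of $1,\dots,k+1$. Cut it between every two consecutive terms, except at its first $k$ strict ascents. The resulting $m$ blocks satisfy \eqref{eq:box} and define a $k$-face. Different sequences give different faces, and there are $\binom{m+c-2}{c-1}\ge m^{c-1}/(c-1)!$ sequences.
\end{proof}

The next operation creates $q^c$ new vertices, each joined to the whole of the old complex, while multiplying the number of inequalities by only about $q$. We call its result the \emph{book} of order $q$ over the given cone.

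\begin{lemma}\label{lem:book}
Let $(K,\tau)$ be a $c$-colored signed cone with $h$ inequalities and bounded subcomplex $C$, and let $q\ge1$ be an integer. Then there is a $c$-colored signed cone with $q(h+c)$ inequalities whose bounded subcomplex consists of $q^c$ pyramids over $C$, glued along $C$. In particular, it has $f_k(C)+q^cf_{k-1}(C)$ bounded $k$-faces for each $k\ge0$.
\end{lemma}

\begin{proof}
Consider pairs $(x,y)$, where $x\in L$ and $y$ is a $c\times q$ matrix whose rows all have the same sum $t(y)$. Define $\hat K$ by the $cq$ inequalities $y_{i,\xi}\ge0$, together with the $hq$ inequalities
\begin{equation}\label{eq:book}
s_a(x)+2\bigl(t(y)-y_{i,\xi}\bigr)s_a(X_i)\ge0\qquad(a\in[h],\ \xi\in[q]),
\end{equation}
in which $i$ is the color of $a$. Put $\hat\tau(x,y)=\tau(x)+t(y)$. The cone $\hat K$ contains no line. It is $c$-colored by the points $(X_i,0)$, if each inequality is given its index $i$ as its color.

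For a word $w\in[q]^c$, let $E_w$ be the matrix with ones in the positions $(i,w_i)$ and zeros elsewhere. Requiring $y$ to vanish outside these positions defines a face $\hat K_w$. On this face, the inequalities \eqref{eq:book} with $\xi=w_i$ read $s_a(x)\ge0$, and they imply the others. Therefore $\hat K_w=K\times\mathbb R_{\ge0}E_w$. Its positive faces are $F\times\{0\}$ and $F\times\mathbb R_{\ge0}E_w$, for the positive faces $F$ of $K$. These give a pyramid over $C$, and two different faces $\hat K_w$ meet in $K\times\{0\}$.

It remains to show that a face $G$ contained in no $\hat K_w$ is not positive. Take $(x,y)$ in the relative interior of $G$, and let $k_i$ be the number of nonzero entries in row $i$ of $y$. Some $k_i$ is at least two. Hence $t(y)>0$, and every $k_i$ is at least one. Form $\bar y$ by replacing each nonzero entry in row $i$ by $1/k_i$, and put
\[
\bar x=-2\sum_i(1-1/k_i)X_i .
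\]
At $(\bar x,\bar y)$, the left side of \eqref{eq:book} equals $2(1/k_i-\bar y_{i,\xi})s_a(X_i)\ge0$. So $(\bar x,\bar y)$ is a nonzero point of $\hat K$.

We check that every inequality tight at $(x,y)$ is tight at $(\bar x,\bar y)$. This is clear for the inequalities $y_{i,\xi}\ge0$, and for \eqref{eq:book} when $s_a(X_i)=0$. If \eqref{eq:book} is tight and $s_a(X_i)>0$, then $y_{i,\xi}$ is a largest entry in its row, as a larger entry would give a violated inequality. Hence $y_{i,\xi}>0$ and $\bar y_{i,\xi}=1/k_i$, as required. It follows that $(\bar x,\bar y)\in G$. But $\hat\tau(\bar x,\bar y)=1-2\sum_i(1-1/k_i)\le0$, so $G$ is not positive.
\end{proof}

One book over one staircase will suffice to match our main bound. When there are fewer vertices, it is better to use several of each.

\begin{lemma}\label{lem:family}
Fix integers $r,g,b\ge1$, and put $c=r(g+1)$ and $d=c+b-1$. For all positive integers $m$ and $q$, there is a polyhedron with $O(q^bm)$ halfspaces and $O(q^c+m^g)$ vertices whose bounded subcomplex has dimension $d$ and has $\Omega(q^{cb}m^{gr})$ faces of that dimension.
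\end{lemma}

\begin{proof}
Define the \emph{join} of two signed cones to be $(K\times K',\tau+\tau')$. Its positive faces are the products of positive faces. If the factors are colored with disjoint sets of colors, then the points $(X_i,0)$ and $(0,X'_i)$ color the join. By Lemma~\ref{lem:stair}, the join of $r$ copies of $Q_{g+1,m}$ is thus $c$-colored, with $cm$ inequalities and $O(m^g)$ vertices. Its bounded subcomplex has dimension $c-1$, with $\Omega(m^{gr})$ faces of that dimension. Now apply Lemma~\ref{lem:book} $b$ times.
\end{proof}

\section{Decomposing the face numbers}

Our upper bounds rest on writing the vector of face numbers as an average of vectors given by a product formula. For a sequence of integers $\mathbf e=(0=e_{-1}<e_0<\dots<e_t)$, define
\[
\Delta_k=\prod_{\substack{-1\le l\le t\\ l\ne k}}|e_l-e_k|,\qquad \pi_k(\mathbf e)=\frac{\Delta_{-1}}{\Delta_k}\qquad(-1\le k\le t),
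\]
and put $\pi_k(\mathbf e)=0$ for $k>t$.

We use two results about the graded Betti numbers $\beta_{i,e}$ of modules over the standard graded ring $S=\mathbb Q[z_1,\dots,z_n]$.
\begin{itemize}
\item \emph{Cellular resolutions} (\cite[Proposition~1.2]{BaS}; see also \cite[Proposition~1.1]{NPS}). Label the vertices of a polytopal complex by monomials generating an ideal $I$. Label each face by the least common multiple of the labels of its vertices, and the empty face by $1$. Suppose that distinct faces have distinct labels, and that for each monomial the subcomplex of faces whose labels divide it either has no vertices or is acyclic. Then the complex supports a minimal free resolution of $S/I$. In particular, $\beta_{k+1,e}(S/I)$ is the number of $k$-faces whose label has degree $e$.
\item \emph{Decomposition into pure tables} (\cite[Theorem~2 of the arXiv version]{BoS}, extending~\cite{ES}). The Betti table of a finitely generated graded $S$-module is a linear combination, with positive coefficients, of pure tables. The pure table of integers $a_0<\dots<a_s$ has the entry $\prod_{l\ne i}|a_l-a_i|^{-1}$ in position $(i,a_i)$ for $0\le i\le s$, and zeros elsewhere.
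\end{itemize}

We also need the known fact that bounded subcomplexes are contractible~\cite{Hir}. To see this, intersect $P$ with a halfspace $\sum_as_a\le B$ that has every vertex in its interior. The result is a polytope. Each unbounded face $G$ of $P$ contributes two faces to it, the truncation of $G$ and the facet of that truncation on the new hyperplane. Removing these pairs in order of decreasing dimension collapses the polytope onto the bounded subcomplex. In particular, $f_0\le f_1+1$ and $f_d\le f_{d-1}$.

\begin{lemma}\label{lem:pure}
If $P$ has at least two vertices, then $(f_{-1},f_0,\dots,f_d)$ is a convex combination of vectors $(\pi_{-1}(\mathbf e),\dots,\pi_d(\mathbf e))$, for sequences $\mathbf e$ with $t\le d$ and with $e_k\le n-D+k$ for $0\le k\le t$.
\end{lemma}

\begin{proof}
Label each bounded face by the product of the variables $z_a$ of the inequalities that are not tight on it. A bounded face is the convex hull of its vertices, so its label is the least common multiple of theirs. A nonempty face is determined by its tight inequalities, so distinct nonempty faces have distinct labels. No vertex has label $1$: such a vertex would satisfy the equations defining every other vertex.

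Given a monomial, make tight all the inequalities whose variables do not divide it. This defines a face $G$ of $P$, and the bounded faces whose labels divide the monomial are exactly the bounded faces of $G$. Either $G$ is empty, or it has a vertex and its bounded subcomplex is contractible. Hence $\beta_{k+1,e}(S/I)$ counts the bounded $k$-faces on which exactly $e$ inequalities fail to be tight. For $k\ge0$, it vanishes unless $k\le d$ and $e\le n-D+k$. The only nonzero entry with first index $0$ is $\beta_{0,0}=1$.

Decompose this table into pure tables. No cancellation is possible, so each of them has its support within the support of $\beta$. Each therefore comes from a sequence $\mathbf e$ of the stated form. Scale each pure table so that its $(0,0)$ entry is one. Its entries become the numbers $\pi_k(\mathbf e)$, and the coefficients now sum to $\beta_{0,0}=1$. Summing over degrees gives the result.
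\end{proof}

Since geometric means are concave, an inequality of the following form can be checked one sequence at a time.

\begin{lemma}\label{lem:transfer}
Let $P$ have at least two vertices, let $0\le k\le d$, and let $\alpha_{-1},\dots,\alpha_{k-1}$ be nonnegative numbers with sum one. Suppose that
\begin{equation}\label{eq:transfer}
\prod_{i=-1}^{k-1}\Bigl(\frac{\Delta_i}{\Delta_k}\Bigr)^{\alpha_i}\le C
\end{equation}
for every sequence of integers $0=e_{-1}<e_0<\dots<e_d\le R$. Then $f_k\le C\prod_{i=0}^{k-1}f_i^{\alpha_i}$, where factors with exponent zero are omitted.
\end{lemma}

\begin{proof}
We claim that $\pi_k\le C\prod_{i=-1}^{k-1}\pi_i^{\alpha_i}$ for each sequence in Lemma~\ref{lem:pure}. If $t<k$, the left side is zero. Otherwise the claim is equivalent to \eqref{eq:transfer} for that sequence, because $\pi_k/\pi_i=\Delta_i/\Delta_k$. If $k\le t<d$, append the term $e_{t+1}=e_t+1$. This multiplies $\Delta_i$ by $e_{t+1}-e_i$, which decreases with $i$, so the left side of \eqref{eq:transfer} can only grow. After $d-t$ such steps we have a sequence with $e_d\le R$, and the claim follows from the hypothesis.

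Let $\lambda_{\mathbf e}$ be the coefficients of the convex combination. By H\"older's inequality,
\[
f_k\le C\sum_{\mathbf e}\lambda_{\mathbf e}\prod_{i=-1}^{k-1}\pi_i(\mathbf e)^{\alpha_i}\le C\prod_{i=-1}^{k-1}\Bigl(\sum_{\mathbf e}\lambda_{\mathbf e}\pi_i(\mathbf e)\Bigr)^{\alpha_i}=C\prod_{i=-1}^{k-1}f_i^{\alpha_i},
\]
and $f_{-1}=1$.
\end{proof}

\section{Bounding the number of faces}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $P\subseteq\mathbb R^D$ be an intersection of $n$ halfspaces that has $N$ vertices and no bounded face of dimension greater than $d$. Then, for $1\le k\le d$,
\[
f_k\le\binom dk\frac{(n-D+d)^{d-1}}{(d-1)!}\,N^{1/d}.
\]
The total number of bounded faces of $P$ is $O(N^{1/d}n^{d-1})$.
\end{theorem}

\begin{proof}
If $N=1$ then $f_k=0$. Otherwise we apply Lemma~\ref{lem:transfer} with $\alpha_{-1}=(d-1)/d$, $\alpha_0=1/d$, and all other weights zero. Given a sequence $0=e_{-1}<\dots<e_d\le R$, put $g=e_k-e_0\ge k$ and $\delta_l=|e_l-e_k|\ge|l-k|$. The $d$th power of the left side of \eqref{eq:transfer} is
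\[
\frac{\Delta_{-1}^{d-1}\Delta_0}{\Delta_k^d}
=\Bigl(\frac{\Delta_{-1}}{e_k}\Bigr)^{d-1}\cdot\frac{e_0}{e_k}\cdot\prod_{l=1}^d\frac{e_l-e_0}{g}\cdot\prod_{\substack{1\le l\le d\\ l\ne k}}\delta_l^{-d}.
\]
Here $\Delta_{-1}/e_k\le R^d$ and $e_0\le e_k$. The ratio $(e_l-e_0)/g$ is at most one for $l\le k$, and at most $1+\delta_l/k$ for $l>k$. The function $(1+\delta/k)\delta^{-d}$ decreases with $\delta$, so after these estimates we may replace each $\delta_l$ by $|l-k|$. This gives the upper bound
\[
\frac{R^{d(d-1)}}{\bigl((k-1)!\,(d-k)!\bigr)^d}\prod_{l=k+1}^d\frac lk
\le\Bigl(\frac{d\,R^{d-1}}{k!\,(d-k)!}\Bigr)^d
=\biggl(\binom dk\frac{R^{d-1}}{(d-1)!}\biggr)^d,
\]
and the bound on $f_k$ follows. The bound on the total follows from $f_0\le f_1+1$ and $R\le n+d$.
\end{proof}

A book over a staircase attains this bound in all positive dimensions at once.

\begin{theorem}\label{thm:tight}
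Fix $d\ge2$, and suppose that $n^{d(d-1)/(2d-1)}\le N\le n^d$. Then there is a polyhedron with at most $n$ halfspaces and at most $N$ vertices whose bounded subcomplex has dimension $d$ and has $\Omega(N^{1/d}n^{d-1})$ faces of each dimension $1,\dots,d$. Hence $\Phi_d(n,N)=\Theta(N^{1/d}n^{d-1})$ in this range.
\end{theorem}

\begin{proof}
Put $z=n/N^{1/d}$. The hypothesis says that $1\le z\le N^{1/(d-1)}$. Let $q=\lfloor N^{1/d}/(2d)\rfloor$ and $m=\lceil z/4\rceil$, and take the book of order $q$ over $Q_{d,m}$. Since $m+1\le2z$, it has $dq(m+1)\le n$ inequalities. It has at most $q^d+(z/4+2)^{d-1}$ vertices, which is at most $N$ when $N$ is large. By Lemmas~\ref{lem:stair} and~\ref{lem:book}, its bounded subcomplex has dimension $d$, and for $1\le k\le d$ the number of $k$-faces is at least
\[
\frac{q^dm^{d-1}}{(d-1)!}=\Omega(Nz^{d-1})=\Omega(N^{1/d}n^{d-1}).
\]
The matching upper bound is Theorem~\ref{thm:main}.
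\end{proof}

\begin{corollary}\label{cor:edges}
Fix $d\ge2$. Among polyhedra with at most $n$ halfspaces, at most $N$ vertices, and no bounded face of dimension greater than $d$, the maximum number of edges is
\[
\Theta\bigl(\min\{n^d,\ N^{1/d}n^{d-1},\ N^2\}\bigr).
\]
Moreover, $\Phi_2(n,N)=\Theta(\min\{n^2,\ n\sqrt N,\ N^2\})$.
\end{corollary}

\begin{proof}
The middle upper bound is Theorem~\ref{thm:main}. The first follows from it because there are $O(n^d)$ vertices~\cite{EL}, and the last holds because an edge is determined by its endpoints. Theorem~\ref{thm:tight} gives the lower bound when $N^{1/d}\le n\le N^{1/d+1/(d-1)}$. If $n$ is below this range, apply that theorem with $n^d$ in place of $N$, obtaining $\Omega(n^d)$ edges. If $n$ is above it, use only $\lfloor N^{1/d+1/(d-1)}\rfloor$ halfspaces, obtaining $\Omega(N^2)$ edges. The last statement follows from $f_0\le f_1+1$ and $f_2\le f_1$.
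\end{proof}

\section{Polyhedra with few vertices}

When $n$ exceeds $N^{1/d+1/(d-1)}$, there are too few pairs of vertices to supply the edges that Theorem~\ref{thm:main} allows. We now show that a shortage of faces in the low dimensions limits the faces of all higher dimensions.

\begin{theorem}\label{thm:chain}
Let $P\subseteq\mathbb R^D$ be an intersection of $n$ halfspaces with no bounded face of dimension greater than $d$. If $0\le j<d$ and $j\le k\le d$, then
\[
f_k\le2^{d-k}(n-D+d)^{d-j}\prod_{i=0}^{j-1}f_i^{\frac{d-j}{(d-i)(d-i-1)}}.
\]
\end{theorem}

\begin{proof}
The case $N=1$ is immediate. Otherwise we apply Lemma~\ref{lem:transfer} with
\[
\alpha_{-1}=\frac{d-j}d,\qquad\alpha_i=\frac{d-j}{d-i-1}-\frac{d-j}{d-i}\quad(0\le i<j),\qquad\alpha_i=0\quad(j\le i<k).
\]
The partial sum $A_a=\sum_{i<a}\alpha_i$ equals $(d-j)/(d-a)$ for $0\le a\le j$, and equals one for $j\le a\le k$. In both cases $(d-a)A_a\le d-j$.

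Fix a sequence $0=e_{-1}<\dots<e_d\le R$. Put $\rho_i=e_k-e_i$ for $-1\le i<k$, and put $\rho_k=1$, so that $R\ge\rho_{-1}\ge\dots\ge\rho_k$. Define
\[
M(\rho)=\prod_{\substack{-1\le l\le d\\ l\ne k}}\max\{|e_l-e_k|,\rho\}.
\]
Since the $e_l$ are distinct integers, $M(\rho_k)=\Delta_k$.

We first show that $\Delta_i\le2^{d-k}M(\rho_i)$ for $i<k$, by comparing factors. For $l<i$ we have $e_i-e_l\le e_k-e_l$. The $k-i$ factors of $\Delta_i$ with $i<l\le k$ are at most $\rho_i$, while the $k-i$ factors of $M(\rho_i)$ with $i\le l<k$ equal $\rho_i$. For $l>k$ we have $e_l-e_i\le2\max\{e_l-e_k,\rho_i\}$.

Next, for $0\le a\le k$, raising $\rho$ from $\rho_a$ to $\rho_{a-1}$ does not change the factors of $M(\rho)$ with $l<a$. There are $d-a$ other factors, so $M(\rho_{a-1})\le(\rho_{a-1}/\rho_a)^{d-a}M(\rho_a)$. Together these estimates give
\[
\frac{\Delta_i}{\Delta_k}\le2^{d-k}\prod_{a=i+1}^k\Bigl(\frac{\rho_{a-1}}{\rho_a}\Bigr)^{d-a}.
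\]
Therefore
\[
\prod_{i=-1}^{k-1}\Bigl(\frac{\Delta_i}{\Delta_k}\Bigr)^{\alpha_i}
\le2^{d-k}\prod_{a=0}^k\Bigl(\frac{\rho_{a-1}}{\rho_a}\Bigr)^{(d-a)A_a}
\le2^{d-k}\Bigl(\frac{\rho_{-1}}{\rho_k}\Bigr)^{d-j}\le2^{d-k}R^{d-j},
\]
as Lemma~\ref{lem:transfer} requires.
\end{proof}

Inequality \eqref{eq:chain} is the case $j=k=d-1$. The remaining cases yield a sequence of bounds that runs from $O(n^d)$, through the bound of Theorem~\ref{thm:main}, to $O(N^d)$.

\begin{corollary}\label{cor:all}
For every $0\le j\le d$,
\[
\Phi_d(n,N)=O(n^{d-j}N^{\gamma_j}),\qquad\text{where}\quad\gamma_j=\sum_{a=0}^{j-1}\frac{j-a}{d-a}.
\]
\end{corollary}

\begin{proof}
It suffices to treat an index $j$ that minimizes $\phi_j=n^{d-j}N^{\gamma_j}$. A bounded $i$-face is determined by $i+1$ affinely independent vertices, so $f_i\le N^{i+1}$.

Put $\eta_j=\sum_{a=0}^{j-1}1/(d-a)$, so that $\gamma_j=j-(d-j)\eta_j$. If $j\ge1$, then $\gamma_j-\gamma_{j-1}=\eta_j$, and the inequality $\phi_j\le\phi_{j-1}$ gives $N^{\eta_j}\le n$. Hence $\phi_j=N^j(n/N^{\eta_j})^{d-j}\ge N^j$, and there are $O(\phi_j)$ faces of dimension less than $j$.

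If $j=d$, we finish by using $f_d\le f_{d-1}$. If $j<d$, Theorem~\ref{thm:chain} gives $f_k=O(\phi_j)$ for all $k\ge j$, because in the notation of its proof
\[
\sum_{i=0}^{j-1}(i+1)\alpha_i=\sum_{a=0}^{j-1}(1-A_a)=\gamma_j .
\]
This accounts for all the faces.
\end{proof}

The ratios of the bounds for $j=0$ and $j=2$ to the bound for $j=1$ are $n/N^{1/d}$ and $N^{1/d+1/(d-1)}/n$. So if $N=n^\nu$ for a fixed $\nu$ outside the interval $[d(d-1)/(2d-1),\,d]$, then $\Phi_d(n,N)=o(N^{1/d}n^{d-1})$. The range in Theorem~\ref{thm:tight} thus cannot be enlarged. Below that range we have the following estimates.

\begin{corollary}\label{cor:few}
Fix $d\ge2$.
\begin{enumerate}
\item $\Phi_d(n,n)$ is $O(n^{(1-1/e)(d+1)})$ and $\Omega(n^{5\lfloor(d+1)/9\rfloor})$.
\item If $n\ge N^{(d+1)/2}$, then $\Phi_d(n,N)=\Theta(N^d)$.
\item For $d=3$ and all $n$ and $N$, the best bound in Corollary~\ref{cor:all} exceeds $\Phi_3(n,N)$ by a factor of at most $O(N^{1/6})$.
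\end{enumerate}
\end{corollary}

\begin{proof}
In each use of Lemma~\ref{lem:family} below, we choose the constants in $q$ and $m$ small enough to respect the limits $n$ and $N$.

For the upper bound in (1), put $x=(d+1)/e$, $i=\lfloor x\rfloor$ and $j=d-i$. The exponent in Corollary~\ref{cor:all} is $d-j+\gamma_j=d-i\eta_j$, and
\[
i\eta_j\ge i\ln\frac{d+1}{i+1}=i-i\ln\frac{i+1}x\ge i-\frac ix(i+1-x)\ge x-1.
\]
So the exponent is at most $d+1-x$. For the lower bound, let $p=\lfloor(d+1)/9\rfloor$, which we may assume to be positive. Apply Lemma~\ref{lem:family} with $g=2$, $r=2p$, $b=3p$, $q=\Theta(n^{1/(6p)})$ and $m=\Theta(\sqrt n)$. The resulting complex has dimension $9p-1\le d$ and has $\Omega(n^{5p})$ faces.

For (2), the upper bound is the case $j=d$. For the lower bound, take $r=g=1$, $b=d-1$, $q=\Theta(\sqrt N)$ and $m=\Theta(N)$.

For (3), the bounds are tight when $n\le N^{5/6}$ by Corollary~\ref{cor:edges}, and when $n\ge N^2$ by (2). In between, the case $j=2$ gives $O(N^{7/6}n)$. For $N^{5/6}\le n\le N$, Corollary~\ref{cor:edges} gives $\Omega(N^2)$ faces, and $N^2\ge Nn$. For $N\le n\le N^2$, the choice $r=g=1$, $b=2$, $q=\Theta(\sqrt N)$ and $m=\Theta(n/N)$ gives $\Omega(Nn)$ faces.
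\end{proof}

\section{Discussion}

We have determined the order of growth of $\Phi_d(n,N)$ for $d=2$, and for every larger $d$ outside the range
\[
N^{1/d+1/(d-1)}<n<N^{(d+1)/2}.
\]
Within that range we know the maximum number of edges, but for $d\ge3$ our upper and lower bounds on the total number of faces do not in general agree. The smallest open case is $\Phi_3(n,n)$, which lies between $\Omega(n^2)$ and $O(n^{13/6})$.

Lemma~\ref{lem:pure} alone cannot improve \eqref{eq:chain} by more than a constant factor. If the gaps $g_i=e_i-e_{i-1}$ are nonincreasing, then $\pi_i/\pi_{i-1}=\Theta((g_i/g_{i+1})^{d-i})$ for $0\le i<d$, so the left side of \eqref{eq:chain} for that sequence has order $g_0/g_d$. It would be interesting to know which of these sequences can be approximated by polyhedra.

Our examples have ambient dimension growing with $m$ and $q$, and stronger bounds may hold when $D$ is fixed as well as $d$. Finally, Betti numbers count faces but not incidences between them. We do not know whether the number of incident pairs of bounded faces is always $O(n^d)$.

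{\raggedright
}

\end{document}
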